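# Stretched exponential cutoff of large holes in inertial particle distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large holes in the distribution of heavy particles are studied analytically in a rough, incompressible, white-in-time Gaussian flow. We prove that their probability has a stretched exponential cutoff beyond the length $\ell$ whose turnover time equals the Stokes time. Over a fixed number of Stokes times the exponent is found exactly: in two dimensions, minus the logarithm of the probability of a hole of area $A$ is of order $(A/\ell^2)^{1-h}$, where $h$ is the Hölder exponent. The lower bound on the probability persists at all later times. If the particles also feel a Brownian force, however weak, a stretched exponential upper bound holds uniformly in time.

---

Heavy particles do not remain uniformly mixed in an incompressible flow. They are thrown out of vortices [1] and gather in clusters, which changes, for instance, the collision rate of cloud droplets [2]. In turbulence every scale has its own turnover time, and hence its own Stokes number [3], so that the inhomogeneity reaches into the inertial range. Boffetta, De Lillo and Gamba [4] measured it through the areas of the empty regions in two-dimensional turbulence. They found a power law ended by a cutoff, which they described as exponential. They attributed the cutoff to the scale whose turnover time equals the particle response time $\tau$.

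The power law was later related to resonant eddies [5]. Algebraic tails of the coarse-grained density were found in simulations [6] and in an ejection model [7]. Log-normal void probabilities were derived below the viscous scale [8], and Bec and Vallée [9] obtained an algebraic tail of void volumes from simulations and a turbophoretic model. The standard analytical setting for inertial-range clustering is the self-similar Kraichnan flow [10], where pair statistics have been studied numerically and perturbatively [11,12]. Pair statistics do not determine the frequency of large holes, and we know of no earlier derivation of it from the equations of motion.

We work in a periodic box of side $\Lambda$ in dimension $d\ge2$. A particle with position $X$ and velocity $Z/\tau$ obeys

$$
dX=Z\,\frac{dt}{\tau},\qquad dZ=-Z\,\frac{dt}{\tau}+u(X,dt)+d\theta .\tag{1}
$$

Here $\theta$ is a Brownian motion of diffusivity $\kappa\ge0$, independent for different particles. The flow $u(x,dt)=\sum_\nu e_\nu(x)\,dW_\nu$ is a sum of sine and cosine shear waves, with covariance per unit time

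$$
\frac{D}{\Lambda^{d}}\sum_{k\ne0}\frac{e^{ik\cdot(x-x')}}{|k|^{d+2h}(1+\eta^2k^2)^4}\Big(I-\frac{k\otimes k}{k^2}\Big),\qquad 0<h<1 ,\tag{2}
$$

where $\eta>0$ is the viscous scale. Put $q=1-h$. The turnover time at scale $r$ is $r^{2q}/D$, and it equals $\tau$ at $\ell=(D\tau)^{1/2q}$. We use units in which $\tau=\ell=D=1$, and assume $\eta\le1$ and $\kappa\le1$.

The particles start at rest with unit density. Let $f_t$ be their distribution in phase space for a given flow, with total mass $\Lambda^d$, and let $\rho_t$ be its spatial marginal. Let $H_t(R,\epsilon)$ be the event that some ball $B$ of radius $R$ has $\rho_t(B)\le\epsilon|B|$. Positive constants $c,C$ depend only on $d$ and $h$ and may change from line to line.

In this letter we prove the following bounds.

**Theorem.** *Let $C\le R\le\Lambda/C$.*

*(a) If $0<\epsilon\le1/2$, $t\ge C\ln(1/\epsilon)$ and $\ln(\Lambda/\epsilon)\le cR^{2q}$, then*

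$$
\mathbb P[H_t(R,\epsilon)]\ge \exp\big(-CR^{2q}\ln(1/\epsilon)\big).
$$

*(b) For every $t>0$,*

$$
\mathbb P[H_t(R,\tfrac12)]\le \Lambda^C\exp(-cR^{2q}/t).
$$

*(c) If $\kappa>0$, then for every $t>0$,*

$$
\mathbb P[H_t(R,\tfrac12)]\le \Lambda^C\exp\big(-c(\kappa R^d)^{\gamma}\big),\qquad
\gamma=\frac{2dq}{2dq+(d+2h)(3d+4)} .
$$

Consider $d=2$, and write $A=\pi R^2$ and $A_{\rm St}=\ell^2\propto\tau^{1/(1-h)}$. Suppose that $\ln\Lambda$ is small compared with the exponents in the theorem. At a fixed, sufficiently large number of Stokes times, (a) and (b) match:

$$
-\ln\mathbb P\asymp (A/A_{\rm St})^{1-h}.\tag{3}
$$

The runs of Ref. [4] lasted some tens of Stokes times. Kolmogorov turnover times correspond here to $h=2/3$, which gives $A_{\rm St}\propto\tau^3$ and the exponent $1/3$. At all later times,

$$
c\,(\kappa A/A_{\rm St})^{(1-h)/(6+4h)}\le-\ln\mathbb P\le C\,(A/A_{\rm St})^{1-h}.\tag{4}
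$$

In this flow the cutoff is therefore slower than exponential and, for $\kappa>0$, faster than any power.

The bounds extend to a finite number of independently seeded particles, with mean density $\bar n\ge1/|B|$. Given the flow, their positions are independent with law $\rho_t/\Lambda^d$. A ball of mass at most $1/(2\bar n)$ is empty with probability at least $1/2$. Taking $\epsilon=1/(2\bar n|B|)$ in (a) thus bounds from below the probability of a strictly empty ball, with only logarithmic dependence on $\bar n$. Conversely, (b) and (c) at radius $R/2$ bound this probability from above, up to the additional term $\Lambda^Ce^{-c\bar nR^d}$.

We use standard stochastic calculus [13], in particular the inequality

$$
\mathbb P\Big[\sup_t\big(N_t-\tfrac{\zeta}{2}\langle N\rangle_t\big)>K/\zeta\Big]\le e^{-K},\qquad \zeta>0,\tag{5}
$$

for a continuous martingale starting at zero. It gives Gaussian tails to a martingale whose quadratic variation is bounded.

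Parts (a) and (b) concern relative motion. In their proofs, lengths are measured in units of $R$, while $\Lambda$ and masses keep their meaning. The differences of positions and velocities of two particles, again called $X$ and $Z$, satisfy

$$
\dot X=Y-X,\quad Y=X+Z,\quad dY=dN,\quad d\langle N\rangle\le CR^{-2q}(1+|X|)^{2}dt ,\tag{6}
$$

where $N$ is a martingale and $|X|$ is the distance in the periodic box.

*Proof of (b).* For a pair initially at rest, (6) gives $|X_t-X_0|\le\sup_{s\le t}|N_s|$. Fix a small $\delta$. If $|X_0|\le1$, then (5), applied until $|N|$ reaches $\delta$, shows that the separation changes by more than $\delta$ with probability at most $C\exp(-cR^{2q}/t)$.

Triangulate the box with simplices of diameter at most $\delta$, and release a marker particle at each vertex. By a union bound and Markov's inequality, two properties hold outside an event of probability $\Lambda^C\exp(-cR^{2q}/t)$. No edge changes by more than $\delta$. Among the particles initially within distance 1 of any given marker, those whose separation from it changes by more than $\delta$ have mass at most $\delta|B|$.

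The piecewise linear extension of the marker motion has degree one, so it is onto. Every point is therefore within $2\delta$ of a marker at time $t$. The unit ball around that point has mass at least $[(1-3\delta)^d-\delta]|B|>|B|/2$. ∎

*Proof of (a).* We insert a sequence of vortices that travel with the particles, and compute their Gaussian cost. Call a pair $\delta$-slow if $|Z|\le\delta(1+|X|)$.

We first show that, for fixed $\delta$ and any time $s$, a given pair fails to be $\delta$-slow with probability at most $p=\Lambda^Ce^{-cR^{2q}}$. Put $L=1+|X|$ and $s_0=\max(s-R^{2q},0)$. Each particle velocity is an Ornstein–Uhlenbeck process of variance at most $C\Lambda^{2h}$. Hence, outside an event of probability $p$, we have $e^{-(s-s_0)/2}|Z_{s_0}|\le\delta/4$. By (5) we may also assume that $\int dN/L$ oscillates by at most a small constant $\delta'$ on each unit interval of $[s_0,s]$. Integrating by parts on these intervals, and using $|\dot L|\le|Z|$, we get for $s_0\le s'\le s$

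$$
|Z_{s'}|\le e^{-(s'-s_0)}|Z_{s_0}|+C\delta'\sup_{s_0\le v\le s'}e^{-(s'-v)/2}(L_v+|Z_v|).
$$

Let $y=\sup_{s_0\le v\le s}e^{-(s-v)/2}|Z_v|$. Since $L_v\le L_s+2ye^{(s-v)/2}$, we obtain $y\le\delta/4+C\delta'(L_s+3y)$. For small $\delta'$ this gives $|Z_s|\le\delta L_s$.

Next we choose a reference velocity at time $s$. Divide the box into cubes of side between 1 and 2, and call a cube occupied if its mass is at least $p^{1/2}$. Draw a particle $(X_*,Z_*)$ from the occupied cube nearest to the origin. The particles that are not $\delta$-slow relative to it have mean mass at most $\Lambda^{2d}p^{1/2}$. Every particle in an occupied cube satisfies $|X-X_*|\le2|X|+C$. Thus all particles are $C\delta$-slow relative to the state $(0,Z_*)$, apart from a mean mass $\Lambda^Cp^{1/2}$. Since $\delta$ was arbitrary, we write $\delta$ again for $C\delta$.

Now consider a single vortex without noise. Choose a coordinate plane, and let $x^\perp$ be the projection of $x$ on it, turned by a right angle. Set

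$$
b(x)=\Omega\,\chi(|x|)\,x^\perp,\qquad \Omega=1/(18\sqrt d),
$$

where $0\le\chi\le1$ is smooth, equals 1 on $[0,8]$ and vanishes beyond 9. This field is incompressible. A particle starting at rest in it has $|Z|\le1/(2\sqrt d)$. Its angular momentum $\mathcal L=Z\cdot X^\perp$ obeys

$$
\dot{\mathcal L}=-\mathcal L+\Omega\chi|X^\perp|^2,\qquad \frac{d}{dt}|Y|^2=\frac d{dt}|Y^\perp|^2=2\Omega\chi\mathcal L\ge0 .
$$

If initially $|X^\perp|\ge1/\sqrt d$, then $|X^\perp|\ge1/(2\sqrt d)$ throughout. While $|Y|\le7$ we have $\chi=1$ and $\mathcal L\ge\Omega(1-e^{-t})/(4d)$. Hence $|Y|\ge7$ after a fixed time. When the vortex is switched off, $Y$ stays constant and $X$ relaxes to it.

Apply such vortices in the planes $(1,2),(3,4),\dots$, ending with $(d,1)$ if $d$ is odd, with long pauses between them. A starting point with $|x|\ge1$ has a coordinate of modulus at least $1/\sqrt d$, which is unchanged until its plane is used. By continuity, if the pauses are long enough, every such particle ends with $|Y|\ge6.5$.

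A *stage* consists of this sequence of vortices, centred at one of the two points $a=\pm(1,0,\dots,0)$, followed by a final pause. Choose first $\delta$ small and then the final pause long. A noiseless particle that starts $\delta$-slow relative to the origin then ends $\delta/2$-slow. Moreover, it ends with $|X|\ge5$ if $|X_0-a|\ge1$. For $|X_0|\le20$ this follows from continuity in the initial velocity. For $|X_0|>20$ the particle never meets the vortices.

With the noise $N$ of (6) included, Gronwall's lemma gives the same conclusions with $\delta$ and 4 in place of $\delta/2$ and 5. It suffices that $|N|\le\delta''(1+|X_0|)$ during the stage, for a small constant $\delta''$. By (5), this fails with probability at most $Ce^{-cR^{2q}}$. Choose the sign of $a$ by a fair coin. Barring that failure, a particle with $|X|\ge4$ again has $|X|\ge4$ after the stage, and any other particle is expelled with probability at least $1/2$.

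Finally, run $n=\lceil\log_2(4^{d+1}/\epsilon)\rceil$ stages with independent coins, from a time $s$ until $t$. Start a reference trajectory from $(0,Z_*)$ at time $s$, and drive it by a field $\tilde u$ with law (2). Let $\mathbb Q$ be the law of the flow obtained by adding to $\tilde u$ the vortices, placed relative to this trajectory. Under $\mathbb Q$, the mean mass within distance 4 of the trajectory at time $t$ is at most

$$
4^d2^{-n}|B|+n\Lambda^Ce^{-cR^{2q}}\le\epsilon|B|/2 .
$$

Therefore $\mathbb Q[H_t(R,\epsilon)]\ge1/2$.

In the original units a vortex is a translate of $b_R(x)=Rb(x/R)$. Its squared Cameron–Martin norm is

$$
\Lambda^{-d}\sum_k|k|^{d+2h}(1+\eta^2k^2)^4|\hat b_R(k)|^2\le CR^{2q}.
$$

Girsanov's theorem and the Cauchy–Schwarz inequality give $\mathbb P[H_t]\ge\mathbb Q[H_t]^2e^{-CnR^{2q}}$, which is (a). ∎

The argument for (b) gives nothing after one turnover time $R^{2q}$. To reach longer times we must use incompressibility, although particle trajectories cross at scale $\ell$. We do so by averaging out the eddies one octave at a time.

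Three ingredients are adapted from other problems. Bounding a transport-noise martingale by the dissipation was done for scalars by Flandoli, Galeati and Luo [14]. Renormalization of the diffusivity scale by scale has been carried out rigorously for tracers; see [15]. Nash's method [16] was developed for time-dependent Markov chains by Saloff-Coste and Zúñiga [17]. Here they are combined with estimates on the particle velocity gradient, whose Riccati equation is familiar from [2].

To prove (c), set

$$
K=c_1(\kappa R^d)^\gamma,\qquad r_0^{\,q}=C_*^2K^{3/2+2/d},\qquad r_j=2^jr_0 .
$$

The constant $C_*$ will be large, and $c_1$ is chosen small afterwards. The value of $\gamma$ ensures that

$$
Kr_0^{\,d+2h}\le c_2\,\kappa R^d,\tag{7}
$$

with $c_2$ as small as we wish. We may assume that $K$ exceeds a large multiple of $\ln\Lambda$, since otherwise (c) is trivial. A quantity bounded by $\Lambda^Ce^{-cK}$ will be called *negligible*. Such a quantity is smaller than each of the fixed negative powers of $\Lambda$ that occur below.

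We allow slightly more general initial data: uniform positions and independent, centred, isotropic Gaussian velocities, with variance at most the stationary one. We first treat times up to $t_*=e^{c_3K}$, with $c_3$ small.

*Level $j$* is the system in which only the modes $|k|\le1/r_j$ are retained. Its distribution $f^{(j)}_t$ is the conditional expectation of $f_t$ given these modes. By homogeneity, the other modes act on one particle as an independent Brownian force. Thus level $j$ is again of the form (1), with a diffusivity $\kappa_j\asymp r_j^{2h}$. The last level $J$ is the first with $r_J>\Lambda/2\pi$. It retains no mode, and its density is uniform. We write $\langle\phi,f\rangle=\int\phi\,df$.

**Lemma 1.** *Let $(f,f')$ be either the true system and level 0, or levels $j$ and $j+1$. Let $r$ be the scale of $f'$, and let $\kappa_*$ be the diffusivity of $f$. Condition on the modes retained in $f'$. Suppose that up to time $t$ every ball of radius $r$ has $f'$-mass at most $C_0r^d$. Put $\lambda=CC_0r^{d+2h}/\kappa_*$. For a given function $0\le\phi(x,z)\le a$, with conditional probability at least $1-3e^{-K}$,*

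$$
|\langle\phi,f_t-f'_t\rangle|\le2\big(K\lambda a\langle\phi,f'_t\rangle\big)^{1/2}+4K\lambda a .
$$

*Proof.* Since $f'_t$ is the conditional mean of $f_t$, it suffices to treat smooth $\phi$. Take a particle of the system $f$ that is at $(x,z)$ at time $t-s$. Let $\phi_s(x,z)$ be the average of $\phi(X_t,Z_t)$ over its Brownian force. Then $0\le\phi_s\le a$, and $\phi_s$ satisfies the backward stochastic Kolmogorov equation [13]

$$
d\phi_s=\mathcal G\phi_s\,ds+{\sum}'e_\nu\cdot\nabla_z\phi_s\,dW_\nu .
$$

The sum runs over the modes present in $f$ but not in $f'$, with time reversed, and $\mathcal G$ is the generator of the system $f'$. The conditioned modes cause no difficulty. Subtracting their time integral from $z$ turns them into coefficients that are continuous in time, and leaves $\nabla_z$ unchanged.

Put $M_s=\langle\phi_s,f'_{t-s}\rangle$ and $E_s=\langle\phi_s^2,f'_{t-s}\rangle$. Then $M_0=\langle\phi,f'_t\rangle$ and $M_t=\langle\phi,f_t\rangle$. Itô's formula gives

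$$
dM={\sum}'\langle e_\nu\cdot\nabla_z\phi_s,f'\rangle\,dW_\nu,\qquad dE=-d\mathcal D+dN,
$$

where

$$
d\mathcal D=2\kappa_*\langle|\nabla_z\phi_s|^2,f'\rangle\,ds,\qquad dN=2{\sum}'\langle\phi_se_\nu\cdot\nabla_z\phi_s,f'\rangle\,dW_\nu .
$$

For $|k|>1/r$, the spectrum in (2) is at most $Cr^{d+2h}(1+r^2k^2)^{-d/2-h}$. The last factor is the Fourier transform of a positive kernel bounded by $Cr^{-d}e^{-|x|/2r}$. The convolution of this kernel with the spatial marginal of $f'$ is at most $CC_0$. Using $2|g||g'|\le|g|^2+|g'|^2$, we find for any vector function $g(x,z)$

$$
{\sum}'\langle e_\nu\cdot g,f'\rangle^2\le CC_0r^{d+2h}\langle|g|^2,f'\rangle .
$$

Hence $d\langle M\rangle\le\lambda\,d\mathcal D$ and $d\langle N\rangle\le4a^2\lambda\,d\mathcal D$.

By (5), with probability at least $1-e^{-K}$ we have $N_t\le\mathcal D_t/2+4a^2\lambda K$. Since $\mathcal D_t\le E_0+N_t$ and $E_0\le aM_0$, this gives $\mathcal D_t\le2aM_0+8a^2\lambda K$. Applying (5) to $\pm(M-M_0)$ proves the lemma. ∎

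At level $j<J$ the retained flow is smooth and inertia is weak. We follow the particles through time windows of length $T_j$, with

$$
\beta_j=K^{1/2}r_j^{-q},\quad T_j=\beta_j^{-2},\quad w_j^2=2\kappa_jT_j\asymp r_j^2/K,\quad n_j=\lceil C_*K^{1+2/d}2^{qj/2}\rceil .
$$

These choices give

$$
n_j\beta_j\le\frac{2}{C_*}2^{-qj/2},\qquad Kr_j^d\,(n_jw_j^2)^{-d/2}\le CC_*^{-d/2}2^{-qdj/4}.\tag{8}
$$

Drop the index $j$ for the moment, and let $u$ denote the retained flow. In a window $[0,T]$, write the Brownian force as a Brownian bridge plus $t\xi/T$. The vector $\xi$ is Gaussian with covariance $w^2I$, and is independent of the bridge. Put $V=\Lambda K^{1/2}$.

For the trajectory with initial state $(x,z)$ and given $\xi$, define

$$
S_t=\int_0^t\nabla u(X_s,ds),\qquad O_t=\int_0^te^{-(t-s)}dS_s .
$$

Call the window *regular* if, for all $x$, all $|z|\le V$, all $|\xi|\le wK^{1/2}$ and all $t\le T$,

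$$
|Z_t-e^{-t}z|\le V/2,\qquad |O_t|\le\beta,\qquad \Big|\int_0^T{\rm tr}\,O_s^2\,ds\Big|\le\beta ,
$$

and if the derivative of $(X_t,Z_t)$ with respect to $(x,z,\xi)$ is within $1/100$ of its value for $u=0$. Regularity depends only on the flow and the bridge.

**Lemma 2.** *A window, also if shortened, is irregular with negligible probability.*

*Proof.* First fix $(x,z,\xi)$, and halve the four tolerances. By homogeneity, $S$ is a matrix Brownian motion with variance at most $Cr^{-2q}=C\beta^2/K$ per unit time. The first two conditions are then Gaussian tail bounds, and fail with negligible probability.

Each shear wave has ${\rm tr}\,\nabla e_\nu=0$ and $(\nabla e_\nu)^2=0$. Therefore

$$
\int_0^T{\rm tr}\,O^2\,ds=\int_0^T{\rm tr}(O\,dS)-\tfrac12{\rm tr}\,O_T^2 .
$$

While $|O|\le\beta$, the martingale on the right has quadratic variation at most $C\beta^4T/K=C\beta^2/K$. So (5) gives the third condition.

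For the fourth, the tangent equations are

$$
d\,\delta Y=dS\,\delta X+\delta\xi\,dt/T,\qquad \delta\dot X=\delta Y-\delta X ,
$$

with $Y=X+Z$. Until the tolerance is reached, $\int dS\,\delta X$ has quadratic variation at most $C\beta^2T/K=C/K$, and (5) applies again.

It remains to make these bounds uniform in the parameters. The variances of $\nabla u$ and $\nabla^2u$ accumulated over a window are bounded. The Burkholder and Gronwall inequalities thus show that the four quantities are Lipschitz in $(x,z,\xi)$ in every fixed moment, uniformly in $t$, with constants $\Lambda^C$. By Kolmogorov's criterion, their Hölder seminorms of order $1/2$ have mean at most $\Lambda^C$.

These seminorms exceed $e^{c'K}$ with negligible probability. Take a net of mesh $e^{-3c'K}$, which has at most $\Lambda^Ce^{9dc'K}$ points. For small $c'$, the union bound over the net is still negligible, and so is the interpolation error. ∎

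Regular windows preserve single-valued particle velocity fields. Fix the Brownian force, and let the particles lie on a graph $Z=\Gamma_t(X)$. Along a trajectory, $\Sigma=\nabla\Gamma_t$ obeys

$$
d\Sigma=-(\Sigma+\Sigma^2)\,dt+dS .
$$

Suppose $|\Sigma_0|\le2\beta$. Since $\beta$ is small, a continuity argument gives

$$
|\Sigma_t-O_t|\le2\beta e^{-t}+16\beta^2,\qquad |\Sigma_t|\le4\beta,\qquad |\Sigma_T|\le2\beta .
$$

An initially flat graph with $|\Gamma_0|\le V/2$ therefore remains a graph through any sequence of regular windows along which $\beta$ does not decrease. It satisfies $|\Gamma|\le V$ at the end of each window, and the map of positions is a diffeomorphism.

The logarithm of the Jacobian of this map over one window is $\int{\rm tr}\,\Sigma\,dt$. Since ${\rm tr}\,S=0$, it equals ${\rm tr}\,\Sigma_0-{\rm tr}\,\Sigma_T-\int{\rm tr}\,\Sigma^2dt$. Comparing $\Sigma$ with $O$, we obtain

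$$
|\ln{\rm Jacobian}|\le C(\beta+\beta^3T)\le C\beta .\tag{9}
$$

The graph also attracts the other trajectories with the same forcing. Indeed, $\Delta=Z-\Gamma_t(X)$ satisfies $\dot\Delta=-(I+\nabla\Gamma_t)\Delta$, so that

$$
|\Delta_T|\le e^{-T/2}|\Delta_0|.\tag{10}
$$

We now connect the levels. Fix a level $i<J$ and a time $t\le t_*$. Fix also a *test function*, meaning a 1-Lipschitz function $0\le\phi(x)\le1$ with $m=\int\phi\ge1$.

Going backwards from $t$, lay down blocks $i,i+1,\dots,J-1$. Block $j$ consists of $2n_j+1$ windows of level $j$ and occupies $[t_j,t_{j-1}]$, where $t_{i-1}=t$. Anything before time zero is discarded. Let $M^{(j)}$ be the integral of $\phi$ over the final particle distribution, when the particles evolve at level $j$ until $t_{j-1}$ and then pass through blocks $j-1,\dots,i$. In particular, $M^{(i)}=\langle\phi,f^{(i)}_t\rangle$.

If $t_j\le0$, then $M^{(j)}=M^{(j+1)}$. Otherwise,

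$$
M^{(j)}-M^{(j+1)}=\langle\phi^{(j)},f^{(j)}_{t_j}-f^{(j+1)}_{t_j}\rangle ,\tag{11}
$$

where $\phi^{(j)}(x,z)$ is the Brownian average of $\phi(X_t)$ for a particle that enters block $j$ at $(x,z)$.

**Lemma 3.** *Outside a negligible set of flows, $|M^{(J)}-m|\le Cm/C_*$, and each $\phi^{(j)}$ varies over $\{|z|\le V\}$ by at most*

$$
a_j=Cm\,(n_jw_j^2)^{-d/2}.
$$

*Proof.* There are at most $\Lambda^C$ windows. By Lemma 2 and Markov's inequality, outside a negligible set of flows the conditional probability of an irregular window is negligible. So is the probability that $|\xi|>wK^{1/2}$ in some window. We discard these realizations of the Brownian force, at a negligible cost.

For $M^{(J)}$, the particles enter the earliest block with uniform density and independent Gaussian velocities. Up to a negligible mass, this state is a mixture of flat graphs with $|\Gamma|\le V/2$. By (8) and (9), the logarithm of the total Jacobian has modulus at most $C/C_*$. This proves the first claim.

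For the second, put $n=n_j$. Label the windows of block $j$ alternately as passive and active, beginning and ending with a passive one. Fix the whole Brownian force except the vectors $\xi_1,\dots,\xi_n$ of the active windows. Let $\Gamma_l$ be the image of the flat graph $z=0$ across the $l$-th passive window. It does not depend on $\xi_1,\dots,\xi_n$.

At the end of each passive window, replace the particle velocity by $\Gamma_l(X)$. By (10), this is a change of at most $Ve^{-T_j/2}$. Each window has Lipschitz constant at most 3, so the change is amplified by at most $3^{Cn}$ before time $t$. By (8), $T_j\ge(C_*n/2)^2$, and $n\ge K$. The total error in $\phi(X_t)$ is therefore negligible.

The modified positions at the ends of the passive windows form a Markov chain $x_{l+1}=G_l(x_l,\xi_l)$. The final value of $\phi$ is a function $\psi(x_{n+1})\ge0$, and (8) and (9) give $\int\psi\le2m$. By regularity, $\partial_xG_l$ and $\partial_\xi G_l$ are within $1/2$ of the identity. The transition densities thus satisfy

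$$
cw^{-d}\,\mathbf 1\{|x'-G_l(x,0)|\le w/2\}\le p_l(x,x')\le Cw^{-d}.\tag{12}
$$

Start the chain from Lebesgue measure, and let $\mu_l$ be its density at step $l$. Again by (8) and (9), $1/2\le\mu_l\le2$.

Let $g$ have zero mean with respect to $\mu_{l+1}$. The loss $\|g\|^2_{L^2(\mu_{l+1})}-\|p_lg\|^2_{L^2(\mu_l)}$ is the integrated conditional variance of $g$. By (12), it is at least

$$
cw^{-d}\iint_{|x-x'|\le cw}\big(g(x)-g(x')\big)^2dx\,dx'\ \ge\ c\,\mathcal E(g),
$$

where $\mathcal E(g)=\Lambda^{-d}\sum_k\min(1,w^2k^2)|\hat g(k)|^2$. Splitting the Fourier sum at $|k|=1/s$ gives, for any $s\ge w$,

$$
v:=\|g\|^2_{L^2(\mu_{l+1})}\le C(s/w)^2\mathcal E(g)+Cs^{-d}\|g\|_1^2 .
$$

Normalize the starting function to have unit $L^1$ norm. This norm does not increase along the chain. After one step, (12) gives $v\le Cw^{-d}$. Choosing $s$ proportional to $v^{-1/d}$ shows that each further step lowers $v$ by at least $cw^2v^{1+2/d}$. Consequently, $n/2$ steps map zero-mean functions from $L^1$ to $L^2$ with norm at most $C(nw^2)^{-d/4}$.

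The time-reversed kernels $\mu_l(x)p_l(x,x')/\mu_{l+1}(x')$ satisfy (12) with $G_l(\cdot,0)^{-1}$ in place of $G_l(\cdot,0)$, and with other constants. By duality, the remaining steps map zero-mean functions from $L^2$ to $L^\infty$ with the same bound. Hence $p_1\cdots p_n\psi$ varies by at most $Cm(nw^2)^{-d/2}$. Averaging over the fixed part of the Brownian force completes the proof. ∎

*Proof of (c).* Take a grid of times of spacing $1/V$ in $[0,t_*]$, and add to it the time of observation. At each level $i<J$, choose at most $\Lambda^C$ test functions with $m\le Cr_i^d$, such that on every ball of radius $r_i+1$ one of them equals 1. At level 0, add at most $\Lambda^C$ test functions with $m\ge3|B|/4$, such that every ball $B$ of radius $R$ contains the support of one of them.

We exclude three kinds of events. The first is a failure of Lemma 3 for one of these choices. The second is that, at some level, the particles whose speed exceeds $V$ before $t_*$ have more than a negligible mass. The third is a failure of Lemma 1, although its hypothesis holds, in one of the applications below. By Gaussian tails, Markov's inequality and the lemmas, the total probability is at most $t_*\Lambda^Ce^{-cK}$. This is negligible for small $c_3$.

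We prove by descending induction on $i$ that level $i$ satisfies the mass hypothesis of Lemma 1 up to time $t_*$, with a constant $C_0$ independent of $i$ and $C_*$. This is clear for $i=J$. Suppose it holds for all levels above $i$.

In (11), the function $\phi^{(j)}$ depends only on the flow after $t_j$, on which we may condition. Replace it by

$$
\tilde\phi=\min\Big\{\big(\phi^{(j)}-\inf_{|z|\le V}\phi^{(j)}\big)_+,\ a_j\Big\}.
$$

By Lemma 3, the difference $\phi^{(j)}-\tilde\phi$ is constant on $\{|z|\le V\}$. The two measures in (11) have equal total mass, so the replacement has a negligible effect. Moreover, $\langle\tilde\phi,f^{(j+1)}_{t_j}\rangle\le M^{(j+1)}$.

Lemma 1 now applies with $\lambda\le Cr_j^d$. By (8), $K\lambda a_j\le m\delta_j^2$, where $\delta_j=CC_*^{-d/4}2^{-qdj/8}$. Up to a negligible term,

$$
|M^{(j)}-M^{(j+1)}|\le2\delta_j\big(mM^{(j+1)}\big)^{1/2}+4\delta_j^2m .
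$$

Sum these estimates from $j=J-1$ down to $i$, starting with the first claim of Lemma 3. For large $C_*$ we obtain

$$
|\langle\phi,f^{(i)}_t\rangle-m|\le m/8\tag{13}
$$

for all chosen test functions and grid times. Between grid times, all but a negligible mass moves by at most 1. Thus (13) gives the mass hypothesis at level $i$ and closes the induction.

Finally, apply Lemma 1 to the true system and level 0, with $a=1$ and the test functions of scale $R$. By (7), $K\lambda/m$ is as small as we wish. Together with (13), this gives

$$
|\langle\phi,f_t\rangle-m|\le m/4 .\tag{14}
$$

Every ball of radius $R$ then has mass at least $9|B|/16$. This proves (c) for $t\le t_*$.

For later times we show that the remote past is forgotten. Let $\phi_s$ be the backward evolution of $\phi$ in the true system, as in Lemma 1. Let $\bar f$ be the stationary mean distribution, which is uniform in $x$ and Gaussian in $z$. Norms now refer to $L^2(\bar f)$. Write $\bar\phi_s$ for the $\bar f$-average of $\phi_s$, and put $v(s)=\mathbb E\|\phi_s-\bar\phi_s\|^2$.

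The energy identity reads

$$
\frac d{ds}\mathbb E\|\phi_s\|^2=-2\kappa\,\mathbb E\|\nabla_z\phi_s\|^2 .
$$

Since $\bar\phi_s$ is a martingale, $v$ is nonincreasing.

Over a time $T'=C\Lambda^2$, the fully averaged one-particle semigroup contracts zero-mean functions by a factor $1/2$. For the spatial mode $k=0$, this follows from the Ornstein–Uhlenbeck spectral gap. For $k\ne0$, it holds because the displacement, given the initial and final velocities, is Gaussian with variance at least $cT'$.

Duhamel's formula and the Itô isometry then give

$$
v(s+T')\le\tfrac14v(s)+C\Lambda^{2h}\int_s^{s+T'}\mathbb E\|\nabla_z\phi_{s'}\|^2ds' .
$$

Summing over consecutive intervals and using the energy identity, we find $v(s)\le\Lambda^C/(\kappa s)$. Here $\kappa\ge\Lambda^{-d}$, because $K\ge1$.

Let $t>t_*$, and take $s=t_*-1$. We have $\langle\phi,f_t\rangle=\langle\phi_s,f_{t-s}\rangle$. The measure $f_{t-s}$ is independent of $\phi_s$, and its mean satisfies $\bar f_{t-s}\le C\bar f$. Hence

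$$
\mathbb E\,|\langle\phi_s,f_{t-s}-\bar f_{t-s}\rangle|\le C\Lambda^{d/2}v(s)^{1/2},
$$

which is negligible. The quantity $\langle\phi_s,\bar f_{t-s}\rangle$ is the result of an evolution of duration $s\le t_*$ from uniform, Gaussian initial data. It therefore satisfies (14) outside a negligible event. By Markov's inequality, every ball of radius $R$ again has mass greater than $|B|/2$, outside a negligible event. ∎

The last estimate also shows that, for $\kappa>0$, the particle distribution converges in law as $t\to\infty$. Since (a) and (c) are uniform in time, they describe the steady state as well.

We conclude that the length selected by the Stokes time controls the holes of this flow in a strong sense. For $\kappa>0$, part (c) shows that at any time, with probability at least $1-1/\Lambda$, no ball of radius $C\kappa^{-1/d}(\ln\Lambda)^{1/(d\gamma)}\ell$ is depleted by half. Larger holes are nevertheless far more frequent than an exponential cutoff in area would allow. A vortex of radius $R$ that lasts a few Stokes times is enough to open one, and its Gaussian cost is only the inverse Stokes number $(R/\ell)^{2-2h}$ of that scale.

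Several questions remain open. The exponents in (4) do not match, and we do not expect $\gamma$ to be optimal. The bound that is uniform in time needs $\kappa>0$, whereas (a) and (b) do not. The lower bound applies directly to the connected empty regions counted in Ref. [4], but the upper bounds control only their inscribed balls. Nothing is proved here about the power law below the cutoff, or about Navier–Stokes turbulence. Our result does show that an algebraic tail of void sizes, such as that of Ref. [9], cannot be the asymptotic law for round holes of weakly Brownian particles in a Gaussian, white-in-time flow.
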